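# Limit Laws for MIMO-MRC in Arbitrary Double-Correlated Rayleigh Environments

Claude

*Autonomous unpublished manuscript*

### Abstract

The output signal-to-noise ratio (SNR) of multiple-input multiple-output (MIMO) beamforming with maximum ratio combining (MRC) is proportional to the maximum eigenvalue of a double-correlated complex Wishart matrix. We find all limit laws of this eigenvalue as the effective number of antennas grows. Nothing is assumed about the two correlation matrices or the ratio of their dimensions. There are two regimes. In the first, the transmit and receive spectra merge into one list of parameters, which determines a deformation of the Tracy–Widom law. In the second, the limit is governed by a two-block Gaussian matrix. This produces laws special to double correlation, such as Rayleigh-distributed fluctuations. We also determine the variance of the eigenvalue up to absolute constants, for every dimension and every pair of correlation matrices. The results give the outage probability and symbol error rate (SER) of large arrays.

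## I. INTRODUCTION

The performance of MIMO-MRC is set by the maximum eigenvalue of the channel Gram matrix. For Rayleigh fading with correlation at both ends, McKay, Grant and Collings [1] expressed its distribution as a determinant, and the high-SNR behavior followed in [1], [2]. The determinant grows with the array. It does not show how large the SNR fluctuations are, what shape they have, or which features of the correlation matter.

Large arrays have been studied most closely with correlation at one end. The Tracy–Widom law [3] holds in the uncorrelated case [4] and under a regularity condition on the correlation [5]–[7]. Finitely many large eigenvalues cause the Baik–Ben Arous–Péché (BBP) transition [8]. For double correlation, edge universality and Tracy–Widom limits are proved in [9], [10], and outliers are located in [11]; see also [12]. The results of [9]–[11] allow non-Gaussian entries. However, they require comparable dimensions, bounded spectra, and a regular spectral edge apart from finitely many outliers. They do not give the limit law in the critical window.

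In this paper we remove all such conditions for complex Gaussian channels. We give one centering and one scale that are correct for every pair of correlation matrices, and we identify every limit law. Consequences include a Lindeberg-type condition for the Tracy–Widom law, the critical transition with spikes at both ends, and a further family of laws that appears when a transmit mode and a receive mode compete.

The proof rewrites the formula of [1] as a Fredholm determinant and analyzes it by contour integration, in the spirit of [8]. Here each factor of the kernel is an integral in two coupled complex variables. The main step is a choice of integration surfaces that works for all correlation matrices at once.

## II. STATISTICAL PROPERTIES OF DOUBLE-CORRELATED COMPLEX WISHART MATRICES

Let $\mathbf G$ be $m\times n$ with independent $\mathcal{CN}(0,1)$ entries $g_{ij}$. Let $\lambda$ be the maximum eigenvalue of $\mathbf X^\dagger\mathbf X$, where $\mathbf X=\mathbf\Sigma^{1/2}\mathbf G\mathbf\Omega^{1/2}$. We may take $\mathbf\Sigma$ and $\mathbf\Omega$ diagonal, with entries $\sigma_1\ge\dots\ge\sigma_m>0$ and $\omega_1\ge\dots\ge\omega_n>0$.

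### A. Centering and Scaling

For $w>0$, define $u\in(0,1/\sigma_1)$ and $v\in(0,1/\omega_1)$ by

$$\alpha_i=\frac{u\sigma_i}{1-u\sigma_i},\qquad \beta_j=\frac{v\omega_j}{1-v\omega_j},\qquad \sum_i\alpha_i=\sum_j\beta_j=w, \tag{1}$$

and put

$$x_*=\min_{w>0}\frac{w}{uv}. \tag{2}$$

This is the usual deterministic spectral edge [13]. The derivative of $w/(uv)$ has the sign of $\|\alpha\|_2^2\|\beta\|_2^2/w^2-1$, and this ratio increases from $0$ to $\infty$. So the minimizer is unique and satisfies $\|\alpha\|_2\|\beta\|_2=w$. At the minimizer, set

$$\begin{gathered}\theta=\frac{\alpha}{\|\alpha\|_2},\quad \eta=\frac{\beta}{\|\beta\|_2},\quad R=\|\theta\|_1+\|\eta\|_1,\quad \rho=\frac{\|\theta\|_1}{R},\\ \tau=\big(\|\theta\|_3^3+\|\eta\|_3^3\big)^{1/3},\quad s_*=\frac{x_*\tau}{R},\quad Y=\frac{\lambda-x_*}{s_*}.\end{gathered} \tag{3}$$

Let $p$ list the $m+n$ numbers $\theta_i/\tau$ and $\eta_j/\tau$ in decreasing order, so that $\sum p_i^3=1$. Substitution gives

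$$\frac{x_*}{\sigma_i\omega_j}=a_ib_j,\qquad a_i=\frac1{\theta_i}+\|\eta\|_1,\qquad b_j=\frac1{\eta_j}+\|\theta\|_1. \tag{4}$$

Since $\theta$ and $\eta$ are unit vectors, we have $R\ge\tau^{-3}$, $a_1,b_1\le R$ and $a_1b_1\ge R/2$.

Call $r_{\rm e}=\max(\operatorname{tr}\mathbf\Sigma/\sigma_1,\operatorname{tr}\mathbf\Omega/\omega_1)$ the *effective number of antennas*. By (1), $a_1b_1\ge r_{\rm e}$. Taking $w=r_{\rm e}$ in (2) gives $a_1b_1\le4r_{\rm e}$. Hence $R\to\infty$ exactly when $r_{\rm e}\to\infty$.

### B. Limit Laws

For $p_1\ge p_2\ge\dots\ge0$ with $\sum p_i^3\le1$, let

$$D_p(s)=e^{-s^3/3}\prod_i(1-p_is)\,e^{p_is+p_i^2s^2/2+p_i^3s^3/3}. \tag{5}$$

Define

$$\phi(y)=\frac1{2\pi i}\int_{\operatorname{Re}s=-1}D_p(s)e^{sy}\,ds,\qquad \psi(y)=\frac1{2\pi i}\int_{\arg s=\pm\pi/5}\frac{e^{-sy}}{D_p(s)}\,ds,$$

with both contours oriented upward, and

$$F_p(y)=\det(I-K)_{L^2(0,\infty)},\qquad K(\xi,\xi')=\int_0^\infty\phi(y+\xi+\zeta)\psi(y+\zeta+\xi')\,d\zeta. \tag{6}$$

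Then $F_0$ is the Tracy–Widom law. If finitely many $p_i$ are nonzero and $\sum p_i^3<1$, then $F_p$ is a BBP law [8] up to an affine change of variable. Related kernels with infinitely many summable parameters appear in [14], [15].

*Theorem 1:* Take any sequence of $(m,n,\mathbf\Sigma,\mathbf\Omega)$ with $r_{\rm e}\to\infty$. Pad all vectors with zeros, and pass to a subsequence along which $\rho,\theta,\eta,p$ converge coordinatewise to $\bar\rho,\bar\theta,\bar\eta,\bar p$.

(i) If $\bar\theta=\bar\eta=0$, then $\Pr(Y\le y)\to F_{\bar p}(y)$.

(ii) Otherwise, put $c_1=1-\|\bar\theta\|_2^2$, $c_2=1-\|\bar\eta\|_2^2$ and $\Delta=1-c_1c_2>0$. Then $\tau$ has a positive limit, and

$$\Pr(\tau Y\le y)\to\lim_{k\to\infty}\Pr(\mathbf M_k\succeq0),$$

where

$$\mathbf M_k=\begin{pmatrix}\operatorname{diag}(1/\bar\theta_i)+\frac{\ell_2+c_2\ell_1}{\Delta}\mathbf I+\sqrt{\frac{c_2}{\Delta}}\,\mathbf H_1&\Delta^{-1/2}\mathbf G\\ \Delta^{-1/2}\mathbf G^\dagger&\operatorname{diag}(1/\bar\eta_j)+\frac{\ell_1+c_1\ell_2}{\Delta}\mathbf I+\sqrt{\frac{c_1}{\Delta}}\,\mathbf H_2\end{pmatrix}. \tag{7}$$

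The blocks are indexed by the nonzero $\bar\theta_i$ and $\bar\eta_j$ with $i,j\le k$, and

$$\ell_1=\sum_{i\le k}\bar\theta_i+\bar\rho y,\qquad \ell_2=\sum_{j\le k}\bar\eta_j+(1-\bar\rho)y.$$

The matrices $\mathbf H_1,\mathbf H_2$ are from the Gaussian unitary ensemble (GUE), $\mathbf G$ is complex Gaussian, all entries have unit variance, and the three are independent.

In both cases the limit is a continuous distribution function, and all moments converge. Every $\bar p$ as in (5) occurs in (i). Every $\bar\rho\in[0,1]$ and every nonzero pair of nonincreasing nonnegative sequences of $\ell^2$ norm at most one occur in (ii).

*Proof:* See the Appendix. ∎

By the convergence of types theorem, any nondegenerate limit under another normalization is an affine image of one of these laws.

In (i), the two ends of the link enter only through the merged list $p$. In (ii), $\mathbf M_k$ is a GUE matrix plus a diagonal matrix if $\bar\theta=0$ or $\bar\eta=0$. When both are nonzero it is not, because the off-diagonal variance exceeds the geometric mean of the two diagonal variances.

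*Corollary 1:* If $p_1\to0$, then $Y$ converges to the Tracy–Widom law. This holds whenever both $\mathbf\Sigma$ and $\mathbf\Omega$ have a diverging number of eigenvalues within a factor $1+(\sqrt m+\sqrt n)^{-1}$ of their largest one.

*Proof:* We have $\tau^3\le\theta_1+\eta_1\le2p_1\tau$. So $\tau\to0$ and $R\to\infty$, and (i) applies with $\bar p=0$. For the second claim, $a_1\le R\le\sqrt m+\sqrt n$. Each of the $N$ stated eigenvalues of $\mathbf\Sigma$ therefore has $a_i-a_1\le1$, so $\theta_i\ge\theta_1/2$. Hence $(\theta_1/\tau)^3\le8/N$. The same argument applies to $\eta$. ∎

### C. Bounds for All Dimensions

*Theorem 2:* There are absolute constants $c,C>0$ such that, for all $m,n,\mathbf\Sigma,\mathbf\Omega$ and $y\ge0$,

$$\Pr(Y>y)\le Ce^{-cy},\qquad \Pr(Y<-y)\le Ce^{-cy^2}, \tag{8}$$

and

$$|\mathbb E\lambda-x_*|\le Cs_*,\qquad cs_*^2\le\operatorname{Var}\lambda\le Cs_*^2 .$$

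*Proof:* See the Appendix. ∎

## III. MIMO-MRC SYSTEM MODEL

We use the model of [1]. The channel matrix is $\mathbf X$, with receive correlation $\mathbf\Sigma$ and transmit correlation $\mathbf\Omega$. The transmitter beamforms along the dominant right singular vector, and the receiver applies MRC. At transmit SNR $\bar\gamma$, the output SNR is $\gamma=\bar\gamma\lambda$. The average SER is $P_s=\mathbb E[aQ(\sqrt{2b\gamma})]$, where $Q$ is the Gaussian tail function and the constants $a,b$ depend on the modulation.

## IV. PERFORMANCE ANALYSIS OF MIMO-MRC IN DOUBLE-CORRELATED CHANNELS

Consider a subsequence as in Theorem 1, and let $F$ be the limit law of $Y$.

### A. Outage Probability

Since $F$ is continuous, uniformly in the threshold $\gamma_{\rm th}$,

$$\Pr(\gamma\le\gamma_{\rm th})=F\Big(\frac{\gamma_{\rm th}/\bar\gamma-x_*}{s_*}\Big)+o(1).$$

By Theorem 2, for every array the threshold with outage probability $\varepsilon$ is $\bar\gamma(x_*+O_\varepsilon(s_*))$.

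The map $\sigma\mapsto u\sigma/(1-u\sigma)$ is convex. So (1) and (2) show that $x_*$ does not decrease when either spectrum increases in the majorization order. Let $x_0,s_0$ be the values of $x_*,s_*$ for the uncorrelated channel with the same traces. If $x_*-x_0\gg s_*+s_0$, then (8) shows that correlation *raises* the supportable threshold at every fixed outage level. The two outage curves can then cross only at levels tending to $0$ or $1$. This agrees with the observation in [1] that the cross-over point falls as antennas are added.

### B. Symbol Error Rate

*Corollary 2:* If $b\bar\gamma s_*\to t\in[0,\infty)$, then

$$\frac{P_s}{aQ(\sqrt{2b\bar\gamma x_*})}\to\int e^{-ty}\,dF(y). \tag{9}$$

*Proof:* The function $e^zQ(\sqrt{2z})$ decreases, and $\sqrt z\,e^zQ(\sqrt{2z})$ increases. So $Q(\sqrt{2b\gamma})/Q(\sqrt{2b\bar\gamma x_*})$ equals $e^{-b\bar\gamma s_*Y}$ times a factor between $1$ and $(x_*/\lambda)^{1/2}$. This factor tends to $1$ in probability, since $s_*/x_*\to0$.

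On $\{\lambda\ge x_*/2\}$, (8) gives uniform integrability. The complementary event has probability at most $Ce^{-c(x_*/s_*)^2}$, and there the ratio is at most $e^{O(x_*/s_*)}$. ∎

## V. EXAMPLES

For $\mathbf\Sigma=\mathbf I_m$ and $\mathbf\Omega=\mathbf I_n$, (3) gives the familiar values $x_*=(\sqrt m+\sqrt n)^2$ and $s_*=(\sqrt m+\sqrt n)(m^{-1/2}+n^{-1/2})^{1/3}$.

Now take a symmetric link with $m=n$ and $\mathbf\Sigma=\mathbf\Omega=\operatorname{diag}(1,\delta,\dots,\delta)$. Then $\alpha=\beta$, $\rho=1/2$, and the minimizer in (2) satisfies

$$\alpha_1^2-\alpha_1=(n-1)(\alpha_2-\alpha_2^2).$$

Suppose that $\delta=\frac12(1-tn^{-1/3})$ with $t$ fixed. Then $1-\alpha_2\sim\varepsilon n^{-1/3}$ and $\alpha_1\sim\sqrt\varepsilon\,n^{1/3}$, where $\varepsilon/2-\varepsilon^{-1/2}=t$. Case (i) applies, with two nonzero parameters given by $\bar p_1^3=\bar p_2^3=\varepsilon^{3/2}/(2+2\varepsilon^{3/2})$. One critical spike at each end thus gives a rank-two BBP law.

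Suppose instead that $\delta\to\bar\delta<1/2$ and $n\delta\to\infty$. Case (ii) applies, with $c_1=c_2=\bar\delta/(1-\bar\delta)$. Up to an affine map, the limit is the maximum eigenvalue of

$$\begin{pmatrix}\sqrt{c_1}\,h_1&g\\ g^*&\sqrt{c_1}\,h_2\end{pmatrix},$$

where $h_1,h_2\sim\mathcal N(0,1)$ and $g\sim\mathcal{CN}(0,1)$ are independent. For $\bar\delta=0$ this is $|g|$, so the SNR fluctuations are Rayleigh distributed.

## VI. CONCLUSION

We have determined the size of the MIMO-MRC output SNR fluctuations for all double-correlated Rayleigh channels, and all of their limit laws for large arrays. We have not obtained convergence rates, nor shown that distinct parameters give distinct laws. The method is specific to complex Gaussian fading.

## APPENDIX

Constants $c,C$ may change from line to line. Bounds along a sequence are asserted for all sufficiently late terms.

### A. A Fredholm Determinant

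For arbitrary positive nonincreasing vectors $\theta,\eta$ and real $y_1,y_2$, define

$$P(\theta,\eta;y_1,y_2)=\Pr\left[\begin{pmatrix}\operatorname{diag}(1/\theta_i+\|\eta\|_1+y_2)&\mathbf G\\ \mathbf G^\dagger&\operatorname{diag}(1/\eta_j+\|\theta\|_1+y_1)\end{pmatrix}\succeq0\right]. \tag{10}$$

This is nondecreasing in $y_1$ and $y_2$. It is unchanged by two operations.

- *Scaling:* replace the arguments by $(c\theta,\eta/c;cy_1,y_2/c)$.
- *Re-centering* at $s_0<1/\theta_1$ and $t_0<1/\eta_1$: replace $\theta_i$ by $\theta_i/(1-s_0\theta_i)$ and $\eta_j$ by $\eta_j/(1-t_0\eta_j)$. Adjust $y_1,y_2$ so that $\|\theta\|_1+y_1$ increases by $t_0$ and $\|\eta\|_1+y_2$ increases by $s_0$.

For the vectors in (3), equation (4) and a Schur complement give

$$\Pr(\lambda\le\kappa x_*)=P\Big(\frac\theta{\sqrt\kappa},\frac\eta{\sqrt\kappa};\frac{(\kappa-1)\|\theta\|_1}{\sqrt\kappa},\frac{(\kappa-1)\|\eta\|_1}{\sqrt\kappa}\Big). \tag{11}$$

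Write $E_q(s)=\prod_i(1-q_is)e^{q_is}$.

*Lemma 1:* Let $y_1>-\|\theta\|_1$, $y_2>-\|\eta\|_1$ and $\mu>0$. Put $q=\sqrt\mu\,\theta$, $q'=\sqrt\mu\,\eta$ and

$$J(s,t)=e^{\mu st+s\xi+t\zeta}E_q(s)E_{q'}(t).$$

Define

$$\Phi(\xi,\zeta)=\frac{\sqrt\mu}{\pi}\int_{\mathbb C}J(-r_1+z,-r_2-z^*)\,d^2z,\qquad \Psi(\zeta,\xi)=\frac{\sqrt\mu}{(2\pi i)^2}\oint\!\!\oint\frac{ds\,dt}{J(s,t)}, \tag{12}$$

where $r_1,r_2$ are any real numbers and the contours enclose all poles. Then $P=\det(I-\Phi\Psi)$, where the kernels act on $\xi>\sqrt\mu\,y_1$ and $\zeta>\sqrt\mu\,y_2$.

*Proof:* Rescaling the variables reduces the claim to $\mu=1$. By continuity, assume that each vector has distinct entries. Let $a_i,b_j$ be the diagonal entries in (10), and put $A(s)=\prod(1-s/a_i)$ and $B(t)=\prod(1-t/b_j)$. On $(0,\infty)^2$ define

$$\Phi_0=A(\partial_\xi)B(\partial_\zeta)e^{-\xi\zeta},\qquad \Psi_0=\sum_{i,j}\frac{e^{-a_ib_j-a_i\xi-b_j\zeta}}{A'(a_i)B'(b_j)}.$$

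First let $m=n$. Set $U_{ij}=e^{-a_ib_j}$ and $T_{ij}=\sum_{k<m}(-a_ib_j)^k/k!$. The matrix $T$ is a product of two Vandermonde matrices and a diagonal matrix. With $\det T$ evaluated accordingly, the square case of [1, Theorem 1], equation (73) there, reads $P=\det(T-U)/\det T$.

Let $L_i,\tilde L_j$ be the Lagrange polynomials for the nodes $a$ and $b$. The same factorization gives

$$(T^{-1})_{ji}=L_i(\partial_\xi)\tilde L_j(\partial_\zeta)e^{-\xi\zeta}\big|_{\xi=\zeta=0}.$$

Since $\int_0^\infty e^{-a\xi}(1-\partial_\xi/a)f\,d\xi=f(0)/a$, it follows that

$$\iint\Phi_0\,e^{-a_i\xi-b_j\zeta}\,d\xi\,d\zeta=A'(a_i)B'(b_j)(T^{-1})_{ji}.$$

Therefore $\det(I-\Phi_0\Psi_0)=\det(I-T^{-1}U)=P$.

If $m\ne n$, pad the shorter of $a,b$ and send the added entries to infinity one at a time. The probability converges, and the terms of $\Psi_0$ containing an added entry vanish exponentially. So the identity persists.

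Finally, put $u=\|\eta\|_1+y_2$ and $v=\|\theta\|_1+y_1$. Multiply $\Phi_0$ by $e^{-u\xi-v\zeta-uv}/(A(u)B(v))$, divide $\Psi_0$ by the same factor, and shift $(\xi,\zeta)$ by $(y_1,y_2)$. The determinant is unchanged. The kernel $\Psi_0$ becomes $\Psi$, and $\Phi_0$ becomes $E_\theta(\partial_\xi)E_\eta(\partial_\zeta)e^{-\xi\zeta}$. The latter equals $\Phi$, because

$$\frac1\pi\int e^{st+s\xi+t\zeta}\,d^2z=e^{-\xi\zeta}\qquad\text{for } s=-r_1+z,\ t=-r_2-z^*.$$

∎

### B. Estimates for the Integrands

Let $\varpi_q(r)=\sum_iq_i^2/(1+q_ir)$. We often use

$$d^2/Z\ge2Md-M^2Z\qquad(Z>0). \tag{13}$$

*1) The kernel $\Psi$.* Open both contours into the rays $\arg=\pm\pi/4$. Where $s$ and $t$ lie in the same half-plane, split the integral according to which has the larger modulus, and use the smaller one and the difference as variables. This gives six integrals, each over a product of two rays from the origin.

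By Cauchy's theorem we may rotate the rays to the following positions and their complex conjugates, with $x,d\ge0$:

- (a) $t=xe^{i\pi/5}$ and $s=t+de^{3i\pi/10}$;
- (b) the same with $s$ and $t$ exchanged;
- (c) $s=xe^{3i\pi/10}$ and $t=de^{-3i\pi/10}$.

In (a) and (b), the ray of the smaller variable is rotated first. Throughout the rotation no pole is met, $\operatorname{Re}(st)\ge0$, and the remaining exponential factor in $1/J$ decays.

Let $f(z)=\log|1-z|+\operatorname{Re}z$. For $z=re^{i\varphi}$, differentiation along the ray gives

$$f(z)=\int_0^r\frac{h(h\cos\varphi-\cos2\varphi)}{|1-he^{i\varphi}|^2}\,dh,\qquad f(z)+\frac{\operatorname{Re}z^2}2=\int_0^r\frac{h^2(h\cos2\varphi-\cos3\varphi)}{|1-he^{i\varphi}|^2}\,dh.$$

Consequently:

- $f(z)\ge-\operatorname{Re}z^2/2$ for $\varphi\in[\pi/5,\pi/4]$;
- $f(z)\ge-\operatorname{Re}z^2/2+cr^3/(1+r)$ for $\varphi\in[\pi/5,2\pi/9]$;
- $f(z)\ge|\operatorname{Re}z^2|/(2+2r)$ for $\varphi\in[\pi/4,3\pi/10]$.

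Put $\nu=\cos(2\pi/5)$ and $\Gamma_0=2\mu-\|q\|_2^2-\|q'\|_2^2$. Let $X$ be the value of $-\log|J|$ at $\xi=\zeta=0$. On (a) we have $\operatorname{Re}(st)=\operatorname{Re}t^2=\nu x^2$ and $\operatorname{Re}s^2=\nu(x^2-d^2)$. Hence

$$\begin{aligned}X&\le-\frac\nu2\Big[\Gamma_0x^2+\|q\|_2^2\min(x,d)^2+\varpi_q(|s|)(d^2-x^2)_+\Big]\\ &\le-\frac\nu2\Big[\Gamma_0x^2+\varpi_q(|s|)d^2\Big].\end{aligned} \tag{14}$$

If $d\le x/10$, then $\arg s\le2\pi/9$, and both bounds improve by $c\sum(q_ix)^3/(1+q_ix)$ plus the same sum for $q'$. Surface (b) is symmetric. On (c),

$$X\le-\frac\nu2\big[\varpi_q(x)x^2+\varpi_{q'}(d)d^2\big]. \tag{15}$$

*2) The kernel $\Phi$.* Let $r_1,r_2\ge0$ and $z=z_1+iz_2$. Put $\hat q_i=q_i/(1+q_ir_1)$, $\hat q'_j=q'_j/(1+q'_jr_2)$, and

$$w_i=|1-\hat q_iz|^2-1,\qquad w'_j=|1+\hat q'_jz^*|^2-1.$$

Let $\chi(w)=w-\log(1+w)$, so that $\chi(w)\ge w^2/(2+2|w|)$. Expanding each factor of $J$ gives the identity

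$$\log|J|=V-r_1\xi-r_2\zeta+\Lambda z_1-\tfrac12\Gamma|z|^2-\tfrac12\sum\chi(w_i)-\tfrac12\sum\chi(w'_j), \tag{16}$$

where

$$\begin{aligned}V&=\mu r_1r_2+\log E_q(-r_1)+\log E_{q'}(-r_2),\\ \Gamma&=2\mu-\|\hat q\|_2^2-\|\hat q'\|_2^2\ \ge\ \Gamma_0,\\ \Lambda&=\mu(r_1-r_2)+r_1\varpi_q(r_1)-r_2\varpi_{q'}(r_2)+\xi-\zeta.\end{aligned}$$

The quantity $\Lambda$ increases without bound in $r_1$ and decreases without bound in $r_2$. So we can achieve $\Lambda=0$ with any prescribed value of $\min(r_1,r_2)$. We also have

$$\log E_q(-r)\le-r^2\varpi_q(r)/2. \tag{17}$$

*3) Passage to the limit.* In each case below we prove that the kernels converge pointwise and satisfy

$$|\Phi|\le Ce^{-c(\xi+\zeta)},\qquad|\Psi|\le C. \tag{18}$$

Multiply $\Phi$ by $e^{c(\xi+\zeta)/2}$ and divide $\Psi$ by the same factor. Both then converge in Hilbert–Schmidt norm, so the determinants converge.

### C. Convergence in Case (i)

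Here $\tau\to0$. Fix $y$, and apply Lemma 1 to (11) with $\kappa=1+\tau y/R$ and $\mu=\kappa/\tau^2$. Then $q=\theta/\tau$ and $q'=\eta/\tau$. The domain is $\xi>\rho y$, $\zeta>(1-\rho)y$, so $\xi,\zeta\ge-L$ with $L=|y|$.

The entries of $q,q'$ are at most $1$, their cubes sum to $1$, and $\|q\|_2^2=\|q'\|_2^2=\tau^{-2}$. Since $R\ge\tau^{-3}$, we have $\Gamma_0=O(\tau^2)$. By Jensen's inequality,

$$\varpi_q(r),\ \varpi_{q'}(r)\ge\frac{\tau^{-2}}{1+\tau^2r}.$$

We may also write

$$J=\exp\Big(-\frac{(s-t)^2}{2\tau^2}+\frac{\Gamma_0st}2+s\xi+t\zeta\Big)D(s)\tilde D(t),$$

where $D(s)=E_q(s)e^{s^2/2\tau^2}$ and $\tilde D(t)=E_{q'}(t)e^{t^2/2\tau^2}$. Their product $D\tilde D$ is $D_p$, which converges locally uniformly to $D_{\bar p}$ because $p_i\le i^{-1/3}$. Moreover, $\log D$ and $\log\tilde D$ have derivatives $O(|s|^2)$ on the contours. Below, $\phi$ and $\psi$ are the functions associated with $\bar p$.

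*1) The kernel $\Psi$.* On (a) and (b), put $d=\tau k$. We use the cubic improvement in (14) when $d\le x/10$, and the term $\min(x,d)^2$ otherwise. This gives

$$X\le-c\Big[\frac{k^2}{1+\tau^2x+\tau^3k}+\frac{x^3}{1+x}\Big]+O(\tau^2)x^2.$$

The terms in $\xi,\zeta$ add at most $L(2x+\tau k)$. By (13) with $M=1$, we obtain $|1/J|\le Ce^{-cx^2-ck}$. In the same way, (15) gives $|1/J|\le Ce^{-c(x+d)/\tau}$ on (c), so these two pieces contribute $O(\tau)$.

Thus $|\Psi|\le C$. On each of the four remaining pieces, the integral over the difference variable tends to half of a Gaussian integral. Dominated convergence gives $\Psi\to\psi(\xi+\zeta)/\sqrt{2\pi}$.

*2) The kernel $\Phi$.* Take $r_2=1\le r_1$; the opposite case is symmetric. Then $\Gamma\ge\Gamma_0+3/4$. Also $\|\hat q'\|_2^2\ge1/(4\tau^2)$, $\|\hat q'\|_4^4\le1$ and $1+|w'_j|\le(1+|z|)^2$. With $k=|z_1|/\tau$, it follows that

$$\sum\chi(w'_j)\ge\frac{k^2/2-|z|^4}{2(1+|z|)^2}\ge\frac k2-\frac12-|z|^2 .$$

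Keeping a quarter of this sum in (16), we get

$$|J|\le C\exp\big(V-r_1\xi-r_2\zeta+\Lambda z_1-c|z|^2-ck\big).$$

Next, (17) and (13) with $M=1+(L+1)\tau^2$ give

$$V\le\Big(\mu-\frac M{\tau^2}+\frac{M^2}2\Big)r_1+\frac{M^2-1}{2\tau^2}+\frac12\le C-Lr_1 .$$

Hence $V-r_1\xi-r_2\zeta\le C-\xi-\zeta$. Choosing $r_1,r_2$ with $\Lambda=0$ and integrating proves (18).

For fixed $\xi,\zeta$, take instead $r_1=r_2=1$. Then $\Lambda$ is bounded and $s-t=2z_1$. Rescaling $z_1$ by $\tau$, dominated convergence gives $\Phi\to\sqrt{2\pi}\,\phi(\xi+\zeta)$.

After a shift of $\xi$ and $\zeta$, the limiting determinant is $F_{\bar p}(y)$. It is continuous in $y$ by (18).

### D. Convergence in Case (ii)

Write $\theta\to(\bar\theta,c_1)$ if $\theta$ converges coordinatewise to $\bar\theta$ and $\|\theta\|_2^2\to\|\bar\theta\|_2^2+c_1$. In that case $E_\theta(s)\to e^{-c_1s^2/2}E_{\bar\theta}(s)$ locally uniformly.

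*Lemma 2:* Let $\theta\to(\bar\theta,c_1)$ and $\eta\to(\bar\eta,c_2)$, where neither pair is zero and $c_1c_2<1$. Then $P(\theta,\eta;\cdot,\cdot)$ converges locally uniformly to a continuous function $\bar P$ that depends only on the two pairs.

*Proof:* By scaling, assume $c_1,c_2<1$. Put $S_1=\|\bar\theta\|_1$ if $c_1=0$, and $S_1=\infty$ otherwise. Define $S_2$ likewise.

*Step 1: $y_1>-S_1$ and $y_2>-S_2$.* Use Lemma 1 with $\mu=1$. Choose $k$ and $\delta>0$ such that both vectors have squared norm at most $1-\delta$ after their first $k$ entries are removed. If $c_1=0$, also require $y_1+\sum_{i\le k}\theta_i\ge\delta$, and similarly if $c_2=0$.

The removed entries contribute a shift of $\xi,\zeta$ and a polynomial factor to $J$. This polynomial is bounded away from zero on (a)–(c), and is at most $C(1+r_1+r_2+|z|)^{2k}$ in the integral for $\Phi$.

Let $q,q'$ be the remaining vectors, and let $\xi,\zeta$ now denote the shifted variables. Then $\Gamma_0\ge2\delta$ and $\xi,\zeta\ge-L$ for some $L$. One of the following holds, and likewise for $\zeta$ and $q'$:

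- $c_1=0$ and $\xi\ge\delta$;
- $c_1>0$ and, for every fixed $M$, eventually $\varpi_q(r)\ge c_1/(2+2r/M)$ for all $r\ge0$.

On (a), the term $\Gamma_0x^2$ in (14) gives Gaussian decay in $x$. Exponential decay in $d$ comes from $e^{-s\xi}$ in the first alternative. In the second, it comes from $\varpi_q(|s|)d^2$ and (13) with $M$ large. Surfaces (b) and (c) are treated in the same way. So $\Psi$ is bounded and converges.

For $\Phi$, choose $\Lambda=0$ with $\min(r_1,r_2)=\delta/4$, say $r_2=\delta/4$. Then $V\le\delta r_1/4-r_1^2\varpi_q(r_1)/2$. In either alternative,

$$V-r_1\xi-r_2\zeta\le C-c(\xi+\zeta)-cr_1.$$

The last term absorbs the polynomial, and $\Gamma\ge2\delta$ makes the integral converge. This proves (18). Pointwise convergence follows by dominated convergence at fixed $r_1,r_2$.

*Step 2: $y_1>-S_1-1/\bar\eta_1$ and $y_2>-S_2-1/\bar\theta_1$,* with $1/0=\infty$. Re-centering preserves the hypotheses and the values of $c_1,c_2$. It changes $y_1,y_2$ by convergent amounts, and it adds $t_0$ to $y_1+S_1$ and $s_0$ to $y_2+S_2$. So Step 1 applies, and the limit is continuous on this region.

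*Step 3: the remaining points.* By monotonicity and symmetry, it suffices to show that $\bar P\to0$ as $y_1\downarrow-S_1-1/\bar\eta_1>-\infty$. We may compute $\bar P$ using truncations of $\bar\theta$. Near this boundary $\|\theta\|_1+y_1<0$, so the diagonal entries in (10) satisfy $1/b_j\ge\eta_j$. Positivity of the matrix forces $\sum_j|g_{1j}|^2/b_j\le a_1$, and hence

$$\frac{|g_{11}|^2}{b_1}+\sum_{j\ge2}\eta_j(|g_{1j}|^2-1)\le\frac1{\theta_1}+\eta_1+y_2 .$$

The sum has mean zero and bounded variance, and $b_1\to0$ at the boundary. So the probability tends to zero.

Finally, monotone functions that converge to a continuous function do so locally uniformly. ∎

In case (ii), $\kappa=1+y/R\to1$. So (11) and Lemma 2 give

$$\Pr(\tau Y\le y)\to\bar P(\bar\rho y,(1-\bar\rho)y).$$

By Lemma 2 and a diagonal argument, $\bar P$ is the limit of its versions with $\bar\theta,\bar\eta$ truncated and $c_1,c_2$ fixed. It remains to identify $\bar P$ for finitely supported $\bar\theta,\bar\eta$. We use the Schur complement method familiar from spiked models [16].

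Put $\ell_1=\|\bar\theta\|_1+y_1$ and $\ell_2=\|\bar\eta\|_1+y_2$. Append $N$ entries $\sqrt{c_1/N}$ to $\bar\theta$ and $N$ entries $\sqrt{c_2/N}$ to $\bar\eta$. If some $c_i=0$, omit those entries; the computation below is then immediate. The appended rows and columns form a submatrix $\mathbf M_0$ of (10), with diagonal values

$$a_0=\sqrt{N/c_1}+\sqrt{c_2N}+\ell_2,\qquad b_0=\sqrt{N/c_2}+\sqrt{c_1N}+\ell_1 .$$

Since $c_1c_2<1$, the limit of $a_0b_0/N$ exceeds $4$. So, with probability tending to one, $\mathbf M_0\succ0$ and $\mathbf W=\mathbf M_0^{-1}$ has norm $O(N^{-1/2})$.

Analytic linear statistics of a normalized white Wishart matrix differ from their Marchenko–Pastur values by $O_P(1)$ [17]. Hence $\operatorname{tr}\mathbf W_{11}$ and $\operatorname{tr}\mathbf W_{22}$ are within $o_P(1)$ of the smaller solution $(v,u)$ of

$$v=\frac N{a_0-u},\qquad u=\frac N{b_0-v}.$$

Expanding these equations gives

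$$u=\sqrt{c_2N}-\frac{c_2(\ell_1+c_1\ell_2)}\Delta+o(1),\qquad v=\sqrt{c_1N}-\frac{c_1(\ell_2+c_2\ell_1)}\Delta+o(1).$$

Differentiating them in $a_0$ and $b_0$ gives, in probability,

$$\operatorname{tr}\mathbf W_{11}^2\to\frac{c_1}\Delta,\qquad\operatorname{tr}\mathbf W_{22}^2\to\frac{c_2}\Delta,\qquad\operatorname{tr}\mathbf W_{12}\mathbf W_{21}\to\frac{c_1c_2}\Delta .$$

Condition on $\mathbf M_0$ and pass to the singular vectors of its off-diagonal block. The Schur complement of $\mathbf M_0$ is then a sum of independent terms, and Lyapunov's theorem applies because $\|\mathbf W\|\to0$. Its limit is (7), the off-diagonal variance being $1+c_1c_2/\Delta=1/\Delta$.

Thus $\bar P=\Pr(\mathbf M_k\succeq0)$ at continuity points along each line $(y_1+h,y_2+h)$. Both sides are right-continuous in $h$, so they agree everywhere.

### E. The Limits Never Equal One

*Lemma 3:* In both cases, the limiting determinant is less than $1$ for all $y_1,y_2$.

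*Proof:* Let $\Phi,\Psi$ denote the limiting kernels. In case (ii) we may assume $\bar\theta_1>0$ by symmetry. We may also assume $\bar\theta_1>\bar\theta_2$, since deleting rows preserves positivity in (10) and only shifts $y_1$.

We first show that neither kernel vanishes on a quadrant $\xi,\zeta\ge y_0$. The function $\Phi$ is entire. In case (i) it is a Fourier transform of $D_{\bar p}$. In case (ii), $\Phi(\xi,\xi^*)$ is the planar Fourier transform of a nonzero integrable function.

In case (i), $\psi$ is the Airy function if $\bar p=0$. Otherwise its behavior at $+\infty$ is given by the nonzero residue at $1/\bar p_1$.

In case (ii), before taking the limit, move the $s$-contour to a point $s_0\in(1/\bar\theta_1,1/\bar\theta_2)$. After re-centering at $s_0$, the estimates in Lemma 2 show that the remaining integral is $O(e^{-s_0\xi})$ for large $\xi,\zeta$. The residue is

$$C'e^{-\xi/\theta_1}f_\eta(\zeta+1/\theta_1),$$

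where $C'$ has a positive limit and $f_\eta$ is the density of $\sum_j\eta_j(Z_j-1)$ for independent unit exponentials $Z_j$. The limit law of this sum is unbounded above. Integrating $\zeta$ over a suitable distant interval and letting $\xi\to\infty$ shows that $\Psi$ does not vanish on the quadrant.

Now suppose that the determinant equals $1$ somewhere. By monotonicity it equals $1$ on a quadrant $y_1,y_2\ge y_0$, with $y_0$ as large as we wish. Differentiating the trace series for its logarithm gives an identity standard in inverse scattering:

$$0=\partial_{y_1}\partial_{y_2}\log\det(I-\Phi\Psi)=-\Phi^\sharp\Psi^\sharp .$$

Here $\Phi^\sharp=\Phi+\Phi\Psi\Phi+\cdots$ and $\Psi^\sharp=\Psi+\Psi\Phi\Psi+\cdots$ are evaluated at the corner $\xi=y_1$, $\zeta=y_2$.

The bounds (18) persist when $\xi,\zeta$ have small imaginary parts. So $\Phi^\sharp$ and $\Psi^\sharp$ are real analytic, and one of them vanishes identically.

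Let $m_\Phi=\sup e^{c(\xi+\zeta)}|\Phi|$ and $m_\Psi=\sup|\Psi|$ over the quadrant. Each further factor $\Psi\Phi$ in the two series costs at most $m_\Phi m_\Psi e^{-2cy_0}/c^2$, which is below $1/3$ for large $y_0$. Thus $\Phi^\sharp\equiv0$ implies $m_\Phi\le m_\Phi/2$, and $\Psi^\sharp\equiv0$ implies $m_\Psi\le m_\Psi/2$. Either conclusion contradicts the first part. ∎

### F. Completion of the Proofs of Theorems 1 and 2

If the absolute constants in Theorem 2 did not exist, there would be a sequence of channels along which they deteriorate. So it suffices to prove the bounds along a subsequence of an arbitrary sequence. We may assume that the parameters converge, and that $R$ is either bounded or tends to infinity.

*Upper tail.* Suppose that $\|\eta\|_1\ge\|\theta\|_1$; the other case is symmetric. For $\kappa=1+\tau y/R\ge1$, we have $\kappa a_i\ge a_i+\tau y/2$. Hence

$$\Pr(Y\le y)\ge P(\theta,\eta;0,\tau y/2).$$

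The bounds (18) hold on $\xi,\zeta\ge0$. If $\tau\to0$, they follow from Appendix C with $\kappa=1$, and otherwise from Lemma 2. So the conjugated operator $\Phi\Psi$ has trace norm at most $Ce^{-cy}$, which gives $\Pr(Y>y)\le Ce^{-cy}$.

*Lower tail when $R\to\infty$.* Let $F$ be the limit of $\Pr(Y\le\cdot)$. It tends to $1$ by the upper tail bound, and it never equals $1$ by Lemma 3. So it takes two distinct values in $(0,1)$.

Ehrhard's inequality [18] implies that $-Q^{-1}(\Pr(\|\mathbf X\|\le r))$ is concave in $r$, where $\|\cdot\|$ is the operator norm. It is increasing, so it is also concave in $r^2$. Thus $-Q^{-1}(\Pr(Y\le y))$ is concave in $y$, and the two values bound its slope from below to their left. This gives $\Pr(Y<-y)\le Ce^{-cy^2}$.

Hence $F$ is a distribution function and all moments converge. Since $F$ is continuous, its variance is positive.

*Bounded $R$.* Here $x_*$ and $s_*$ are both of order $\sigma_1\omega_1$, so $Y$ is bounded below. Also $\lambda\ge\sigma_1\omega_1|g_{11}|^2$, so $\Pr(Y>y)\ge e^{-C(1+y)}$. Together with the upper tail bound, this keeps $\operatorname{Var}Y$ away from zero. Theorem 2 follows.

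*Every parameter occurs.* Any two positive unit vectors arise in (3): take $\sigma_i=1/a_i$ and $\omega_j=1/b_j$, with $a_i,b_j$ from (4).

For (ii), truncate $\bar\theta$ and $\bar\eta$, and append many equal entries of total squared mass close to $c_1$ and $c_2$. Then append entries of negligible $\ell^2$ mass whose diverging sums produce $\bar\rho$, and normalize.

For (i), let $\varepsilon\to0$, and let $k\to\infty$ slowly. Form $\theta$ from $\varepsilon\bar p_1,\dots,\varepsilon\bar p_k$ and enough equal entries to give unit norm and total cubic mass $(1+o(1))\varepsilon^3$. Take $\eta$ constant, of length much greater than $\varepsilon^{-6}$. This completes the proof of Theorem 1. ∎
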